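\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{proof}{{\it Proof}.\ }{\hfill$\square$\par\medskip}

\def\cE{{\mathcal E}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\eps{\varepsilon}
\newcommand\RR{{\mathbb R}}

\title{Relays in Layer Families and an Exponential Improvement of Larman's Diameter Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  There is an absolute constant $\beta<2$ such that the graph of every $d$-dimensional polyhedron with $n$~facets has
  diameter less than $\beta^d n$.  This lowers the base of the exponential in the bounds of Larman (1970) and Barnette
  (1974).  The proof is combinatorial.  It applies to all connected layer families and, in particular, to the dual
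  graphs of normal simplicial complexes.
\end{abstract}

\section{Introduction}

In~\cite{Larman} Larman proves that the diameter of a $d$-polytope with $n$~facets is at most $2^{d-3}n$.  We recall the
idea.  Sort the vertices by their distance from a given one, and cover the range of distances greedily by facets.  Each
facet of the polytope is relevant for at most two of the chosen ones, so passing to the next lower dimension costs a
factor of~$2$.  Barnette~\cite{Barnette} improves the bound by a factor of~$2/3$.  Eisenbrand, H\"ahnle, Razborov, and
Rothvo\ss~\cite{EHRR} isolate the combinatorial content of the argument in the notion of a \emph{connected layer
  family}, and they obtain the bound $2^{d-1}n$ for these.  For a survey see Santos~\cite{SantosSurvey}.

The other general bound is the quasi-polynomial one of Kalai and Kleitman~\cite{KK}, which was refined by
Todd~\cite{Todd}, by Sukegawa~\cite{Sukegawa}, and by Liu, Ge, and Ye~\cite{LGY}.  For fixed~$d$ it is not linear
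in~$n$.  On the side of lower bounds, the Hirsch Conjecture was disproved by Santos~\cite{Santos}, and a disproof of its
polynomial version has been announced by OpenAI, see~\cite[Section~1]{ChenWiebe}.  This leaves the question whether the
factor of~$2$ per dimension in the linear bound is necessary.  It is not for complexes which are flag or close to being
flag, see Adiprasito and Benedetti~\cite{AB}, Labb\'e, Manneville, and Santos~\cite{LMS}, and Benedetti and
Menara~\cite{BM}.  For general polytopes we are not aware of any earlier bound linear in~$n$ with a base smaller
than~$2$.

Our main result (Theorem~\ref{thm:main}) says that two dimensions together cost at most a factor of $4-\eps_0$, where
$\eps_0>0$ is absolute.  This yields the bound $\beta^d n$ with $\beta=\sqrt{4-\eps_0}$ for all polyhedra
(Theorem~\ref{thm:polyhedra}).  The greedy covering which we use throughout is Larman's, in the form given
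in~\cite{EHRR}.  The new step is to follow a large team of facets instead of a single one, and to transport it through
the layers by successive exchanges.  We show that such a \emph{relay} is never more expensive than Larman's covering,
up to boundary terms.  If many relays are almost as expensive, then they force a part of the structure to be nearly
triangle-free.  But in dimension at least three the adjacencies have to be supported by triangles, and this gives a
saving.

We proceed in four steps.  Section~2 translates a layer family into a graph whose vertices and edges are intervals.
Section~3 introduces relays and proves the local saving.  In Section~4 the local savings are added up.  Section~5
specializes the result to simplicial complexes and to polyhedra.  After some remarks, an appendix supplies two
elementary selection lemmas.

\section{Layer Families}

A \emph{connected layer family} of \emph{rank}~$d$ and \emph{length}~$D$ is a sequence $\cL_1,\ldots,\cL_D$ of non-empty
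and pairwise disjoint collections of $d$-subsets of a finite set of \emph{symbols}, subject to the following condition.
Call a set of symbols \emph{active} in~$\cL_i$ if it is contained in a member of~$\cL_i$.  Then the layers in which any
given set is active have to be consecutive.  Let $\lambda_d$ be the supremum of the length divided by the number of
symbols, taken over all such families of rank~$d$.  Clearly $\lambda_1=1$.  By~\cite{EHRR} we have
$\lambda_d\le2^{d-1}$.

A \emph{clock} is a bounded, continuous, non-decreasing function $\tau:\RR\to\RR$.  The \emph{duration}~$|J|$ of an
interval~$J$ is the increment of~$\tau$ on~$J$.  This extends additively to finite unions of intervals.  Cardinalities
are denoted by~$\#$.

A \emph{timed graph} consists of a clock and a finite set of \emph{vertices}, each vertex~$x$ with a non-empty bounded
open interval~$I(x)$.  Any two distinct vertices whose intervals meet form an \emph{edge}~$xy$, which carries a
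non-empty open interval $I(xy)\subset I(x)\cap I(y)$.  We require that all the endpoints are distinct, and that the
following holds.
\begin{itemize}
\item[(T1)] The intervals $I(x)$ cover~$\RR$ up to duration zero.  For each~$x$ the intervals $I(xy)$ cover~$I(x)$ up to
  duration zero.
\item[(T2)] For each interval $J\subset I(xy)$ there are at least $|J|$ vertices~$w$ such that $I(xw)\cap I(yw)$
  meets~$J$.
\end{itemize}
A vertex or an edge is \emph{alive} at the points of its interval.  The two endpoints are its \emph{birth} and its
\emph{death}, and both are called \emph{events}.  Note that the definition is symmetric under reversing the time.

Suppose that there are $n$~vertices.  For $\theta=0,\ldots,2n$ fix a point which is not an event and which is preceded
by exactly $\theta$ vertex events.  We call it the \emph{position}~$\theta$.  Thus a difference of positions counts
vertex events.  Let $m(\theta)$ be the number of vertices alive at~$\theta$.  It changes by~$\pm1$ in each step.

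\begin{lem}\label{lem:model}
  Consider a connected layer family of rank $d\ge3$ and length~$D$ in which $n_0$~symbols occur, and let $t\ge1$ be an
  integer.  Then there is a timed graph with $n=tn_0$ vertices and $|\RR|=tD/\lambda_{d-2}$ such that $m(\theta)\ge t$
  for at least $n$~positions.
\end{lem}

\begin{proof}
  Let the clock increase by $t/\lambda_{d-2}$ on $[2i,2i+1]$ for $i=1,\ldots,D$, and let it be constant elsewhere.  Take
  $t$~copies of each symbol as vertices.  If a symbol is active exactly in the layers $i,\ldots,j$, then its copies are
  born in $(2i-1,2i-\frac34)$ and die in $(2j+\frac74,2j+2)$.  If a pair of symbols is active exactly in the layers
  $i,\ldots,j$, then the edges between their copies are born in $(2i-\frac14,2i)$ and die in $(2j+1,2j+\frac54)$.  Each
  remaining edge gets an interval of duration zero, right after the later one of the two vertex births.  Then (T1)
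  holds, and $m(\theta)\ge t$ for $t\le\theta\le2n-t$.  These are at least $n$~positions since $n\ge3t$.

  For (T2) we may assume that $x,y$ are copies of an active pair.  Let $J$ meet $\ell\ge1$ of the intervals $[2i,2i+1]$.
  In the corresponding layers keep the sets which contain the pair, and delete the pair from them.  This is a connected
  layer family of rank $d-2$ and length~$\ell$, so it has at least $\ell/\lambda_{d-2}$ symbols.  All their copies are
  admissible as~$w$, and $|J|\le t\ell/\lambda_{d-2}$.
\end{proof}

From now on we fix a timed graph.  Define the \emph{potential} of a position as
$$\Phi(\theta)=2\theta-\tau(\theta).$$
Then $\Phi(2n)-\Phi(0)=4n-|\RR|$, and our goal is to bound this from below by~$\eps_0n$.

We need Larman's greedy procedure.  Let $\cI$ be a finite family of bounded open intervals with distinct endpoints.  A
member \emph{covers} a point~$\sigma$ if it contains all the points slightly to the right of~$\sigma$.  The \emph{greedy
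  sequence} starting at~$\sigma_0$ is defined as follows.  If $\sigma_i$ is covered, then $\sigma_{i+1}$ is the largest
right endpoint of a member covering~$\sigma_i$.  Otherwise $\sigma_{i+1}$ is the next left endpoint, or $\infty$ if there
is none.  Each member which meets $(\sigma_i,\sigma_{i+1})$ has an endpoint in $(\sigma_i,\sigma_{i+1}]$.

\begin{lem}\label{lem:larman}
  \begin{enumerate}
  \item The duration of an interval $J\subset I(x)$ is at most twice the number of vertices whose intervals meet~$J$.
  \item For positions $p\le q$ we have $\Phi(q)-\Phi(p)\ge-2\min\{m(p),m(q)\}$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $\cI$ cover $[p,q]$ up to duration zero, where $p$ and $q$ are not endpoints.  Suppose that the duration of each
  interval inside a member is at most $\alpha$ times the number of members meeting it.  Run the greedy sequence
  from~$p$.  The duration of a complete segment is at most $\alpha$ times the number of endpoints in it.  For the last
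  segment, which is cut off at~$q$, we have to count the members containing~$q$ as well.  Hence
  $|[p,q]|\le\alpha(e+f)$, where $e$ is the number of endpoints in $[p,q]$ and $f$ is the number of members
  containing~$q$.  By symmetry we may use~$p$ instead of~$q$.

  By (T2) this applies to the edges at~$x$ with $\alpha=1$.  Each edge contributes at most~$2$ to $e+f$, which gives the
  first claim.  Therefore it applies to the vertices with $\alpha=2$, and this is the second claim.
\end{proof}

For positions $p\le q$ let $n^+(p,q)$ and $n^-(p,q)$ be the numbers of vertex births and vertex deaths between them.  Let
$S(p,q)$ be the set of \emph{survivors}, that is, of vertices alive at both $p$ and~$q$.  A vertex is \emph{transient} in
$[p,q]$ if it is born after~$p$ and dies before~$q$.  If $\nu(p,q)$ denotes the number of these, then
\begin{equation}\label{eq:deaths}
  n^-(p,q)=m(p)-\#S(p,q)+\nu(p,q),
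\end{equation}
and likewise for $n^+(p,q)$ with $m(q)$ in place of~$m(p)$.

\section{Relays}

An \emph{exchange} at the position~$\theta$ is a pair $(O,N)$ of disjoint sets of vertices alive at~$\theta$.  We think
of~$O$ as the old vertices and of~$N$ as the new ones.  For $x\in N$ let $A_x$ be the set of edges from~$x$ to~$O$ which
are alive at~$\theta$.  Let $C_x$ be the set of edges~$xw$ born before~$\theta$, where $w\notin O$ is alive at~$\theta$,
and put $c_x=\#C_x$.  For $e\in A_x$ let $r_x(e)$ be the number of edges in~$A_x$ which die no later than~$e$, and put
$$\xi_x(e)=\sup_{\sigma\in I(e),\ \sigma>\theta}
\Bigl(|[\theta,\sigma]|-\#\{\text{edges at $x$ born in $(\theta,\sigma)$}\}\Bigr)-c_x.$$
Finally, define
\begin{align*}
  X_x&=\max\Bigl(\{0\}\cup\bigl\{\min\{\#A,\ \min_{e\in A}\xi_x(e)\}\bigm|\emptyset\ne A\subset A_x\bigr\}\Bigr),\\
  Y_x&=\min\Bigl(\{-c_x\}\cup\bigl\{\xi_x(e)-r_x(e)\bigm|e\in A_x\bigr\}\Bigr).
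\end{align*}
For $x\in O$ the same definitions apply with the time reversed and with $O$ and~$N$ interchanged.  For instance, $C_x$
then consists of the edges~$xw$ which die after~$\theta$, where $w\notin N$ is alive at~$\theta$.

The numbers $Y_x$ and $X_x$ will be the costs of beginning and of ending a greedy sequence at~$\theta$.  The
\emph{surplus} of the exchange is
$$G=-\frac12\sum_{x\in O\cup N}(X_x+Y_x).$$
An edge is \emph{stray} if it belongs to $A_x$ or to~$C_x$ for some $x\in O\cup N$.  In particular, each edge which is
alive at~$\theta$ and which has a vertex in $O\cup N$ is stray.

\begin{prp}\label{prp:exchange}
  The surplus of an exchange is non-negative.  Moreover, for each $\delta\in(0,1)$ there is an $\eps>0$ such that each
  exchange with $\#O,\#N\le s$ and $G<\eps s^2$ has at most $\delta s^2$ stray edges.
\end{prp}

\begin{proof}
  Let $e=uv$ be alive at~$\theta$, with $u\in O$ and $v\in N$.  We claim that
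  \begin{equation}\label{eq:antisym}
    \xi_u(e)+\xi_v(e)\le0.
  \end{equation}
  Take $\sigma<\theta<\sigma'$ in~$I(e)$, and let $I(uw)\cap I(vw)$ meet $[\sigma,\sigma']$.  If $uw$ does not die in
  $(\sigma,\theta)$ and $vw$ is not born in $(\theta,\sigma')$, then $uw$ dies after~$\theta$ and $vw$ is born
  before~$\theta$.  In this case $w$ is alive at~$\theta$, and since $O\cap N=\emptyset$ we have $uw\in C_u$ or $vw\in
  C_v$.  Now (T2) gives~(\ref{eq:antisym}).

  Let $E$ be the number of these edges~$e$.  Each of them is \emph{owned} by the endpoint with the larger value
  of~$\xi(e)$, ties being broken arbitrarily.  Its \emph{weight} is the maximum of this value and zero.
  By~(\ref{eq:antisym}) the value at the other endpoint is at most minus the weight.  Let $a^+_x$ and $a^-_x$ count the
  edges in~$A_x$ which are, respectively are not, owned by~$x$.  Then $X_x\le a^+_x$, because $\xi_x$ is positive only
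  on owned edges.  Further, $Y_x\le-a^-_x$.  This is clear if $a^-_x=0$, and otherwise we use the unowned edge with the
  largest~$r_x$.  As $\sum a^+_x=\sum a^-_x=E$ we obtain
  $$2G=G_1+G_2,\qquad G_1=\sum_x(a^+_x-X_x),\qquad G_2=\sum_x(-Y_x-a^-_x),$$
  where all the summands are non-negative.  This proves the first statement.

  Put $\eta=\delta/3$ and suppose that there are more than $3\eta s^2$ stray edges.  If $E<\eta s^2$, then $2G\ge\sum
  c_x-E>\eta s^2$.  So assume $E\ge\eta s^2$, and let $\ell=\lceil32/\eta\rceil$.  There is a number
  $h\in\{s,s/\ell,\ldots,s/\ell^{\ell-1}\}$ such that at most $2s/\ell$ of the values~$X_x$ lie in $[h/\ell,h)$.  Then
  $$\sum_{X_x<h}X_x\le4sh/\ell\le\eta sh/8.$$
  Call an edge \emph{light} if its weight is less than~$h$, and \emph{heavy} otherwise.  A vertex with $X_x\ge h$ owns
  at least $X_x$ heavy edges.  So the number~$W$ of light edges satisfies $W\le G_1+\eta sh/8$.

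  If $A_x$ contains heavy unowned edges, then the one with the largest~$r_x$ shows that $-Y_x-a^-_x\ge h-w_x$, where
  $w_x$ counts the light unowned edges in~$A_x$.  At least $(E-W)/s$ vertices are of this kind, whence $G_2\ge
  h(E-W)/s-W$.  If $G_1\le\eta sh/8$, then $W\le\eta sh/4\le E/4$, and so $G_2\ge\eta sh/2$.  In all cases
  $2G\ge\eta\ell^{-\ell}s^2/8$.
\end{proof}

The next definition measures a second kind of saving.  Let $x\in S(p,q)$.  A \emph{rebate} for~$x$ on $[p,q]$ is a triple
$(\cE,\cM,Z)$, where $\cE$ and $\cM$ are sets of edges at~$x$ and $Z$ is a finite union of intervals.  We require for
each $e\in\cE$ that $I(e)\subset[p,q]$, and that either $I(e)\subset Z$ or $I(e)$ meets the intervals of at least
$|I(e)|/2$ edges in~$\cM$.  Let
$$\rho_x(p,q)=\sup\bigl(\#\cE-6\,\#\cM-|Z|\bigr)\ge0,$$
the supremum being taken over all rebates.  Forming unions shows that $\rho_x(p,q)+\rho_x(q,q')\le\rho_x(p,q')$.

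\begin{lem}\label{lem:leg}
  Let $(O,N)$ and $(O',N')$ be exchanges at $\theta<\theta'$ with $O\cap N'=\emptyset$, and let $x\in N\cap O'$.  Mark
  the data of the second exchange with a prime.  If the edges at~$x$ have $e_x$~events in $[\theta,\theta']$, then
  $$|[\theta,\theta']|\le e_x+c_x+c'_x+\tfrac12(X_x+Y_x)+\tfrac12(X'_x+Y'_x)-\rho_x(\theta,\theta').$$
\end{lem}

\begin{proof}
  All the edges in this proof are edges at~$x$, and we drop the index.  Fix a rebate.  An event in $[\theta,\theta']$ is
  \emph{useful} unless it is the death of a member of~$\cE$.  There are $e_x-\#\cE$ useful events.  We show that
  \begin{equation}\label{eq:forward}
    |[\theta,\theta']|\le(e_x-\#\cE)+c+c'+Y+X'+6\,\#\cM+|Z|.
  \end{equation}
  Reversing the time gives the same bound with $X+Y'$ in place of $Y+X'$, and the lemma follows by averaging.

  If $Y=-c$, put $\sigma_0=\theta$.  Otherwise $Y=\xi(e)-r(e)$ for some $e\in A$, and we let $\sigma_0$ be the death
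  of~$e$.  Suppose that $\sigma_0>\theta'$.  Then $|[\theta,\theta']|$ is at most $Y+c+r(e)$ plus the number of births
  in $[\theta,\theta']$.  Each edge in~$A$ either has a useful death or, since $O\cap N'=\emptyset$, belongs to~$C'$.
  This gives~(\ref{eq:forward}).  So let $\sigma_0<\theta'$.  The $r(e)$ edges now die in $(\theta,\sigma_0]$.  Hence,
  for either choice of~$\sigma_0$, the duration of $[\theta,\sigma_0]$ is at most $Y+c$ plus the number of useful events
  in $(\theta,\sigma_0]$.

  Run the greedy sequence for the edges from~$\sigma_0$, and let $\sigma_l$ be its last term before~$\theta'$.  For
  $i\le l$ let $f_i$ be the last edge to die among the members of~$\cE$ covering~$\sigma_i$, and let $\sigma_i^*$ be its
  death.  If there is no such edge, put $\sigma_i^*=\sigma_i$.  For $i<l$ each edge which meets
  $(\sigma_i^*,\sigma_{i+1})$ has a useful event in $(\sigma_i,\sigma_{i+1}]$.  By (T1) and~(T2) the number of these
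  events bounds $|[\sigma_i^*,\sigma_{i+1}]|$.

  Let $u$ be the number of useful events after~$\sigma_l$, and let $A''$ be the set of edges in~$A'$ which
  cover~$\sigma_l$.  An edge meeting $(\sigma_l^*,\theta')$ has a useful event after~$\sigma_l$, or it belongs to
  $C'\cup A''$.  So $|[\sigma_l^*,\theta']|\le u+c'+\#A''$.  At most $u$~edges die in $(\sigma_l^*,\theta')$, and
  therefore $|[\sigma_l^*,\theta']|\le u+c'+\xi'(f)$ for each $f\in A''$.  Together this yields
  $|[\sigma_l^*,\theta']|\le u+c'+X'$.

  It remains to estimate the non-overlapping intervals $[\sigma_i,\sigma_i^*]$.  Those with $I(f_i)\subset Z$ have total
  duration at most~$|Z|$.  For the others, the duration is at most twice the number of edges in~$\cM$ which
  meet~$I(f_i)$.  Put $\sigma_{-1}=-\infty$.  Then $I(f_i)\subset(\sigma_{i-1},\sigma_{i+1})$, and the interval of any
  edge lies in some $(\sigma_j,\sigma_{j+2})$.  Hence an edge in~$\cM$ meets at most three of the~$I(f_i)$.  This
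  proves~(\ref{eq:forward}).
\end{proof}

A \emph{relay} of \emph{width}~$s$ on $[a,b]$ consists of positions $a=\theta_0<\cdots<\theta_r=b$ and \emph{teams}
$B_i\subset S(\theta_{i-1},\theta_i)$ with $\#B_i=s$.  The intervals $[\theta_{i-1},\theta_i]$ are its \emph{stages}, and
$\theta_1,\ldots,\theta_{r-1}$ are its \emph{handovers}.  Put $k_i=\#(B_{i+1}\setminus B_i)$.  Each handover is declared
to be either \emph{shared}, with the exchange
$$(O_i,N_i)=(B_i\setminus B_{i+1},\ B_{i+1}\setminus B_i),$$
or \emph{plain}, with $O_i=N_i=\emptyset$.  We require $O_i\cap N_j=\emptyset$ for $i<j$.  Let $G_i$ be the surplus
at~$\theta_i$.  The \emph{value} of the relay is
$$V=2s\,n^-(a,b)-\sum_{i=1}^{r-1}\bigl(2k_im(\theta_i)-2\,\#O_i\,\#N_i-G_i\bigr)
+\sum_{i=1}^r\sum_{x\in B_i}\rho_x(\theta_{i-1},\theta_i).$$

\begin{prp}\label{prp:relay}
  Each relay satisfies $s\,(\Phi(b)-\Phi(a))\ge V-2s\,m(a)$.
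\end{prp}

\begin{proof}
  A \emph{leg} of a vertex~$x$ is a maximal union $[\theta,\theta']$ of consecutive stages whose teams contain~$x$.  The
  durations of all legs add up to $s|[a,b]|$.  Apply Lemma~\ref{lem:leg} to each leg.  If the leg does not begin at a
  shared handover, then use the exchange $(\emptyset,\{x\})$ there, for which $X_x+Y_x\le0$.  The end of the leg is
  treated in the same way.

  Only the $m(\theta)+n^+(\theta,\theta')$ vertices~$y$ which meet the leg can contribute to $e_x+c_x+c'_x$, and each
  contributes at most~$2$.  If $y\in O$, then it contributes at most the number of events of~$xy$ after~$\theta$.  If
  $y\in N'$, then it contributes at most the number of events of~$xy$ before~$\theta'$.  So a pair in $O_i\times N_i$
  contributes at most~$2$, rather than~$4$, to the two legs which meet at~$\theta_i$.  Summing over the legs we obtain
  \begin{multline*}
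    s|[a,b]|\le2s\,m(a)+2s\,n^+(a,b)+\sum_i\bigl(2k_im(\theta_i)-2\,\#O_i\,\#N_i-G_i\bigr)\\
    -\sum_i\sum_{x\in B_i}\rho_x(\theta_{i-1},\theta_i).
  \end{multline*}
  As $\Phi(b)-\Phi(a)=2n^+(a,b)+2n^-(a,b)-|[a,b]|$ the claim follows.
\end{proof}

Now fix~$s$ and suppose that $m\ge s$ on $[a,b]$.  Among the vertices alive at~$\theta$ let $F(\theta)$ be the $s$~first
to be born, and let $L(\theta)$ be the $s$~last to die.  The \emph{regular exchange} at~$\theta$ is
$$O(\theta)=F(\theta)\setminus L(\theta),\qquad N(\theta)=L(\theta)\setminus F(\theta).$$
During its life a vertex can enter~$F$ but not leave it, and it can leave~$L$ but not enter it.  So it belongs
to~$N(\theta)$ on an initial part of its life, and to~$O(\theta)$ on a final part.  Moreover, a single vertex event
changes the membership in~$F$ or~$L$ of at most one other vertex.  If $\#S(p,q)=s$, then $L(p)=S(p,q)=F(q)$.

Let $G(\theta)$ be the surplus of the regular exchange and $k(\theta)=\#N(\theta)$.  Let $z(\theta)=m(\theta)-s-k(\theta)$
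be the number of vertices alive at~$\theta$ outside $F(\theta)\cup L(\theta)$.  For a position~$\theta$, and for
positions $p<q$ with exactly $s$~survivors, define the non-negative numbers
$$g(\theta)=G(\theta)+2\bigl(s-k(\theta)\bigr)z(\theta),\qquad
g(p,q)=2s\,\nu(p,q)+\sum_{x\in S(p,q)}\rho_x(p,q).$$

A relay is \emph{regular} if each handover is shared with $B_i=F(\theta_i)$ and $B_{i+1}=L(\theta_i)$, and if each stage
between two handovers has exactly $s$~survivors.  Its \emph{profit}~$P$ is the sum of~$g$ over all handovers and over all
stages between two handovers.  We have $k(m-k)=s(m-s)-(s-k)z$, and the last stage has at most $m(b)$ survivors.  Thus
(\ref{eq:deaths}) gives
\begin{equation}\label{eq:profit}
  V\ge P-2s\,(m(b)-s).
\end{equation}

Each position~$\theta$ with $a<\theta<b$ is a handover of some regular relay on $[a,b]$.  To see this, let $\theta'$ be
the last position at which all of~$L(\theta)$ is alive.  We have $\theta'>\theta$ because $m\ge s$, and
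$S(\theta,\theta')=L(\theta)$.  If $\theta'\ge b$, then stop at~$b$.  Otherwise take $\theta'$ as the next handover and
repeat.  The earlier handovers are found symmetrically.  Likewise, any two positions $a<p<q<b$ with exactly
$s$~survivors are consecutive handovers of a regular relay.

The following is the local saving: nearby regular relays cannot all have a small profit.

\begin{prp}\label{prp:saving}
  For $\gamma\in(0,1)$ and $R\ge1$ put $\kappa=\gamma^2/(2000R)$.  There is an $\eps>0$ with the following property.
  Let $\#S(p,q)=s$ and $s\le m\le Rs$ on $[p,q]$.  Let $\Theta$ be a set of positions in $[p,q]$ which contains $p$
  and~$q$, and whose consecutive members differ by at most~$\kappa s$.  Suppose that some $\theta^\circ\in\Theta$
  satisfies
  $$m(\theta^\circ)\le3s/2,\qquad n^+(p,\theta^\circ)\ge\gamma s,\qquad n^-(\theta^\circ,q)\ge\gamma s.$$
  Then $g(p,q)\ge\eps s^2$, or $g(\theta)\ge\eps s^2$ for some $\theta\in\Theta$.
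\end{prp}

\begin{proof}
  Choose $\eps\le\kappa$ according to Proposition~\ref{prp:exchange} with $\delta=\kappa^2$, and assume that the
  conclusion fails.  Write $B=S(p,q)$.  We have $\nu(p,q)<\eps s/2$, and $z(\theta^\circ)<\eps s$ since
  $k(\theta^\circ)\le s/2$.  So $q-p\le3Rs$, at most $3Rs$ vertices meet $[p,q]$, and $|[p,q]|\le6Rs$ by
  Lemma~\ref{lem:larman}.  Passing to a minimal subset of~$\Theta$ with the stated properties we may assume that
  $\#\Theta\le10R/\kappa$.  The intervals between consecutive members of~$\Theta$ are called \emph{steps}.

  Put $U=B\cap O(\theta^\circ)$ and $W=B\cap N(\theta^\circ)$.  At least $(\gamma-\eps)s$ vertices born after~$p$ are
  alive at~$\theta^\circ$.  They are not in~$F(\theta^\circ)$, so all but $z(\theta^\circ)$ of them are
  in~$L(\theta^\circ)$.  Hence at least $(\gamma-2\eps)s$ members of~$B$ are not in~$L(\theta^\circ)$, and all but
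  $z(\theta^\circ)$ of these are in~$U$.  We infer $\#U\ge\gamma s/2$ and, by symmetry, $\#W\ge\gamma s/2$.

  For $x\in B$ let $Z_x$ be the union of the steps during which $x$ enters~$F$ or leaves~$L$.  Each step belongs to at
  most $\kappa s$ of these sets, so $\sum|Z_x|\le6R\kappa s^2$.  We \emph{mark} the following edges.
  \begin{enumerate}
  \item The stray edges of the regular exchanges at the members of~$\Theta$.  There are at most $10R\kappa s^2$ of them.
  \item The edges from~$B$ to a vertex which is transient in $[p,q]$.  There are at most $\eps s^2$ of them.
  \item For each $x\in B$ the edges at~$x$ whose intervals lie in~$Z_x$.  They form a rebate with $\cM=\emptyset$ and
    $Z=Z_x$.  So their total number is at most $\eps s^2+6R\kappa s^2$.
  \end{enumerate}
  Altogether at most $18R\kappa s^2$ edges are marked.

  Let $uv$ be an unmarked edge with $u\in U$ and $v\in W$.  We first locate its interval.  At each $\theta\in\Theta$ we
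  have $v\in N(\theta)$ or $u\in O(\theta)$, so $uv$ is not alive at~$\theta$.  As $v\in N(p)$ and $u\notin O(p)$, the
  edge is born after~$p$.  Similarly it dies before~$q$.  So it lies inside a step $[\theta,\theta']$.  Suppose that
  $\theta'\le\theta^\circ$.  Then $v\in N(\theta')$, and since $uv$ is not stray at~$\theta'$ we have $u\in O(\theta')$.
  The step is not contained in~$Z_u$, whence $u\in O(\theta)$.  The case $\theta\ge\theta^\circ$ is symmetric.  In both
  cases $u$ is in~$O$ and $v$ is in~$N$ at both ends of the step.

  Now let $I(uw)\cap I(vw)$ meet~$I(uv)$.  We claim that $uw$ or $vw$ is marked.  Suppose not.  Then $w$ is not
  transient, so it is alive at~$\theta$ or at~$\theta'$.  By symmetry assume the former.  Since $uw$ is not stray
  at~$\theta$, we have $w\in N(\theta)\subset L(\theta)$.  The $s$~members of~$B$ are alive at~$q$, so $w$ is alive
  at~$q$, too.  Since $vw$ is not stray at~$\theta'$, we have $w\in O(\theta')\subset F(\theta')$, and so $w$ is alive
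  at~$p$.  Thus $w\in B$, and the step is contained in~$Z_w$.  The unmarked edge~$uw$ is alive neither at~$\theta$ nor
  at~$\theta'$.  Hence it lies inside the step, and it is marked by the third rule.  This contradiction proves the
  claim.

  By (T2) it follows that $I(uv)$ meets at least $|I(uv)|/2$ marked edges at one of the vertices $u$ and~$v$.  Assign
  $uv$ to this vertex.  For $x\in U\cup W$ let $\cE$ consist of the edges assigned to~$x$, and let $\cM$ consist of the
  marked edges at~$x$.  With $Z=\emptyset$ this is a rebate.  Each marked edge occurs in at most two of the sets~$\cM$.
  Therefore
  $$g(p,q)\ge\gamma^2s^2/4-13\cdot18R\kappa s^2\ge\gamma^2s^2/8>\eps s^2,$$
  contrary to our assumption.
\end{proof}

\begin{cor}\label{cor:bump}
  For $0<\gamma\le1/10$ and $R\ge1$ there is an $\eps>0$ such that the following holds for all sufficiently large~$s$.
  Let $s\le m\le Rs$ on $[a,b]$, let $m(a),m(b)\le(1+\gamma)s$, and let $m\ge(1+5\gamma)s$ somewhere in $[a,b]$.  Then
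  there is a regular relay of width~$s$ on $[a,b]$ with profit at least~$\eps s^2$.
\end{cor}

\begin{proof}
  Put $h=\lceil2\gamma s\rceil$ and choose $\theta^\circ$ between $a$ and~$b$ with $m(\theta^\circ)=s+2h\le3s/2$.  If
  $z(\theta^\circ)\ge\gamma s$, then $g(\theta^\circ)\ge\gamma s^2$, and we are done.  So let $z(\theta^\circ)<\gamma s$.

  As $m(a)<s+h$ there is a position $p\in(a,\theta^\circ)$ with $\#S(p,\theta^\circ)=s+h$.  The other $h$~vertices alive
  at~$\theta^\circ$ are not in~$F(\theta^\circ)$.  If we had $\#S(p,b)\ge s$, then at least $\gamma s$ of them would die
  before~$b$, and these would not be in~$L(\theta^\circ)$ either.  Hence $\#S(p,b)<s$, and there is a position
  $q\in(\theta^\circ,b)$ with $\#S(p,q)=s$.  Apply Proposition~\ref{prp:saving}, where $\Theta$ consists of all the
  positions in $[p,q]$.  The stage or the handover which it provides extends to a regular relay on $[a,b]$.
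\end{proof}

\section{Windows}

The saving found so far is a small multiple of the width, whereas beginning and ending a relay costs a large multiple.
We now overcome this.  A \emph{window} is an interval $[a,b]$ between two positions, and its \emph{gain} is
$$\Phi(b)-\Phi(a)-2m(b).$$
By Lemma~\ref{lem:larman} the gains of pairwise disjoint windows add up to at most $\Phi(2n)-\Phi(0)$.  We construct
windows of positive gain in three situations, according to whether $m$ has a high peak, is almost constant, or
oscillates within bounds.  Throughout, ``large'' means larger than a number which depends only on the constants in the
statement.

\begin{lem}\label{lem:peak}
  There is a constant $R\ge4$ with the following property.  Let $a<\theta<b$, and let $M=m(\theta)$ be large.  If
  $m\le2M$ on $[a,b]$ and $m(a),m(b)\le M/R$, then $[a,b]$ has gain at least $M/R$.
\end{lem}

\begin{proof}
  Put $s=\lfloor2M/3\rfloor$, and let $[a',b']$ be the maximal interval of positions around~$\theta$ on which $m\ge s$.
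  Then $m(a')=m(b')=s$.  Corollary~\ref{cor:bump}, with the parameters $1/10$ and~$4$, gives a regular relay on
  $[a',b']$ of value $V\ge\eps s^2$, where $\eps$ is absolute.

  For $x$ in the first team let $p_x$ be the first position in $[a,b]$ at which $x$ is alive.  For $x$ in the last team
  let $q_x$ be the last such position.  Prolong the first legs back to the~$p_x$, and the last legs up to the~$q_x$.
  The number of vertices meeting such a leg grows by $n^-(p_x,a')$ and by $n^+(b',q_x)$, respectively.  So the proof of
  Proposition~\ref{prp:relay}, applied to the prolonged legs, yields
  $$\sum\Phi(q_x)-\sum\Phi(p_x)\ge V-2s^2+2\sum n^+(p_x,a')+2\sum n^-(b',q_x).$$
  At least $s-m(a)$ members of the first team are born after~$a$.  Hence
  $$2\sum n^+(p_x,a')\ge2\binom{s-m(a)}{2}\ge s^2-2s\,m(a)-s,$$
  and similarly at the other end.  By Lemma~\ref{lem:larman} we have $\Phi(p_x)\ge\Phi(a)-2m(a)$ and
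  $\Phi(b)\ge\Phi(q_x)-2m(b)$.  Therefore the gain is at least $\eps s-4m(a)-6m(b)-2$.  This is at least $M/R$ once $R$
  is large in terms of~$\eps$.
\end{proof}

\begin{lem}\label{lem:flat}
  There is an integer $K_1\ge1000$ with the following property.  Put $\delta=1/K_1$, and let $\mu$ be a large integer.
  If $\mu\le m\le(1+\delta)\mu$ on an interval which comprises $K_1\mu$ vertex events, then this interval contains a
  window of gain at least~$\mu$.
\end{lem}

\begin{proof}
  Take $\kappa$ and $\eps$ from Proposition~\ref{prp:saving} with the parameters $1/10$ and~$2$.  Put
  $$J=\lceil4/\kappa\rceil,\qquad K_2=\lceil40J/\eps\rceil,\qquad K_1=2+K_2\lceil25000/\kappa\rceil.$$
  It suffices to find a window on which $\Phi$ increases by at least~$5\mu$.  Call a vertex \emph{short} if it is alive
  at no more than $0.6\mu$ positions.

  We first reduce to the case of few short vertices.  Let $s=\lceil0.6\mu\rceil$ and
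  $\Lambda=\lfloor2(\mu-s)-\delta\mu\rfloor$.  Among any $\Lambda$ consecutive vertex events of the interval the number
  of deaths lies between $\mu-s-2\delta\mu$ and $\mu-s$.  So the positions in a fixed residue class modulo~$\Lambda$
  bound stages with at least $s$~survivors each.  Choose the teams such that a vertex leaves only if it dies during the
  next stage, and let all handovers be shared.  Consider a handover, and let $n^-$ and~$\nu$ refer to the stage after
  it.  Then $k\le n^--\nu$, and hence
  $$k(m-k)\le n^-(m-n^-)-\nu(m-2n^-)\le s\,n^-+2\delta\mu^2-\nu\mu/5.$$
  There are at most $2K_1$ stages.  By Proposition~\ref{prp:relay} the potential increases along the relay by at least
  $(2\mu/s)(\frac15\sum\nu-5\mu)$, where the sum is over all stages.  So we are done unless $\sum\nu<50\mu$ for each
  residue class.

  A short vertex which lives at least $\mu$~positions away from both ends of the interval is transient in some stage
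  for at least one fifth of the residue classes.  So there are at most $250\mu$ such vertices.  By the choice of~$K_1$
  there is a subinterval $[a,b]$ with $b-a=K_2\mu$ in which at most $\kappa\mu/100$ short vertices are transient.

  Now redefine $s=\lceil3\mu/4\rceil$ and $\Lambda=2(\mu-s)$.  Let $p<q$ in $[a,b]$ have exactly $s$~survivors.  Then
  $q-p<0.6\mu$.  Otherwise the first $\lfloor0.6\mu\rfloor$ vertex events after~$p$ would include at least $0.29\mu$
  deaths, all but $\kappa\mu/100$ of them of vertices alive at~$p$, and this is more than $m(p)-s$.  So the vertices
  transient in $[p,q]$ are short.  By~(\ref{eq:deaths}),
  $$0\le q-p-\Lambda\le2\delta\mu+2\nu(p,q).$$
  Along any regular relay on $[a,b]$ these deviations add up to at most $6K_2\delta\mu+\kappa\mu/50\le\kappa s/4$.

  For $j=0,\ldots,J-1$ choose a regular relay on $[a,b]$ with a handover at $a+\mu+\lfloor j\Lambda/J\rfloor$.  Within
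  $[a+\mu,b-\mu]$ the handovers of these $J$~relays together leave no gap larger than~$\kappa s$.  The first relay has
  at least $K_2$ stages in this range.  For each such stage $[p,q]$ let $\Theta$ consist of the handovers of all $J$
  relays in $[p,q]$, and let $\theta^\circ\in\Theta$ be closest to the midpoint.  There are at least $0.3s$ vertex
  events on either side of~$\theta^\circ$, and $m$ varies by at most~$\delta\mu$.  So Proposition~\ref{prp:saving}
  applies.  A handover lies in at most two of the stages.  Hence one of the relays has profit at least $K_2\eps
  s^2/(2J)\ge20s^2$.  Proposition~\ref{prp:relay} and~(\ref{eq:profit}) give $\Phi(b)-\Phi(a)\ge16s\ge5\mu$.
\end{proof}

\begin{lem}\label{lem:oscillating}
  For each $R\ge1$ there is an integer~$K$ with the following property.  If $M$ is a large integer and $M/R\le m\le2M$
  on an interval which comprises $KM$ vertex events, then this interval contains a window of gain at least $M/R$.
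\end{lem}

\begin{proof}
  Take $K_1$ and $\delta$ from Lemma~\ref{lem:flat}, and cut the interval into pieces of $2K_1M$ vertex events each.  By
  that lemma we may assume that on each piece the maximum of~$m$ exceeds $1+\delta$ times its minimum.  Take $\eps$ from
  Corollary~\ref{cor:bump} with the parameters $\gamma=\delta/5$ and~$2R$.  Put $\eta=\min\{\gamma,\eps/12\}$ and
  $J=\lceil18/\eps\rceil$.

  Label a piece on which $m$ has the minimum~$\mu$ with $\lfloor\log_{1+\eta}\mu\rfloor$.  The number of possible labels
  is bounded in terms of~$R$.  By Lemma~\ref{lem:run} in the Appendix, for suitable~$K$ there is a run of consecutive
  pieces in which the least label occurs at least $2J+1$ times.  Let $s$ be the minimum of~$m$ on this run.  Using every
  second occurrence we find positions $a_0<\cdots<a_J$ with $m(a_j)\le(1+\eta)s$ such that each $[a_{j-1},a_j]$ contains
  a whole piece.  Corollary~\ref{cor:bump} gives a regular relay of width~$s$ and profit at least $\eps s^2$ on each
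  $[a_{j-1},a_j]$.

  Concatenate these relays with plain handovers at $a_1,\ldots,a_{J-1}$.  This is a relay because $O(\theta)\cap
  N(\theta')=\emptyset$ for $\theta<\theta'$.  The two teams which meet at~$a_j$ are both alive there, so at most $\eta
  s$ members are replaced.  In view of~(\ref{eq:profit}) the value is at least $J(\eps-6\eta)s^2\ge9s^2$.
  Proposition~\ref{prp:relay} gives $\Phi(a_J)-\Phi(a_0)\ge5s$, and thus the gain is at least $s\ge M/R$.
\end{proof}

\begin{thm}\label{thm:main}
  There is an absolute constant $\eps_0\in(0,1)$ such that $\lambda_d\le(4-\eps_0)\lambda_{d-2}$ for all $d\ge3$.
\end{thm}

\begin{proof}
  Take $R$ from Lemma~\ref{lem:peak} and then $K$ from Lemma~\ref{lem:oscillating}.  Choose $t$ such that both lemmas
  hold for all $M\ge t$.  Given a connected layer family of rank~$d$ and length~$D$ on $n_0$~symbols, form the timed
  graph of Lemma~\ref{lem:model}.

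  By Lemma~\ref{lem:cover} in the Appendix there are positions~$\theta_j$, with $M_j=m(\theta_j)\ge t$, such that the
  intervals $[\theta_j-KM_j,\theta_j+KM_j]\cap[0,2n]$ are pairwise disjoint, $m\le2M_j$ on the $j$-th of them, and $\sum
  M_j\ge n/(7K)$.  If the $j$-th interval contains a position with $m\le M_j/R$ on each side of~$\theta_j$, then
  Lemma~\ref{lem:peak} applies.  Otherwise one side contains no such position.  Since $m(0)=m(2n)=0$, this side comprises
  $KM_j$ vertex events, and Lemma~\ref{lem:oscillating} applies.  In both cases the interval contains a window of gain at
  least $M_j/R$.  Hence
  $$4n-\frac{tD}{\lambda_{d-2}}=\Phi(2n)-\Phi(0)\ge\frac{n}{7KR}.$$
  With $n=tn_0$ and $\eps_0=1/(7KR)$ this reads $D\le(4-\eps_0)\lambda_{d-2}\,n_0$.
\end{proof}

Put $\beta=\sqrt{4-\eps_0}<2$.  Since $\lambda_1\le\beta$ and $\lambda_2\le2\le\beta^2$, an induction gives the
following.

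\begin{cor}\label{cor:families}
  A connected layer family of rank~$d$ on $n$~symbols has length at most $\beta^dn$.
\end{cor}

\section{Polyhedra}

The \emph{dual graph} of a finite pure simplicial complex has the facets as its nodes, two of them being adjacent if they
differ in a single vertex.  The complex is \emph{normal} if, for each face including the empty one, the facets containing
it induce a connected subgraph.  All connected triangulated manifolds are normal.

\begin{cor}\label{cor:normal}
  The dual graph of a normal $(d-1)$-dimensional simplicial complex with $n$~vertices has diameter less than~$\beta^dn$.
\end{cor}

\begin{proof}
  Fix a facet and let $\cL_i$ consist of the facets at distance $i-1$ from it.  The facets containing a given face form a
  connected subgraph, so their distances are consecutive integers.  Thus we have a connected layer family of rank~$d$,
  and Corollary~\ref{cor:families} applies.
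\end{proof}

\begin{thm}\label{thm:polyhedra}
  There is an absolute constant $\beta<2$ such that the graph of each pointed $d$-dimensional polyhedron with
  $n$~facets, bounded or not, has diameter less than~$\beta^dn$.
\end{thm}

\begin{proof}
  A small generic perturbation of the defining inequalities yields a simple polyhedron with at most $n$~facets, and it
  does not decrease the diameter; see Klee and Walkup~\cite{KW} and~\cite{EHRR}.  In a simple polyhedron each vertex
  lies in exactly $d$~facets.  These $d$-sets generate a pure simplicial complex whose dual graph is the graph of the
  polyhedron.  The complex is normal because each face of the polyhedron has a connected graph.  Now use
  Corollary~\ref{cor:normal}.
\end{proof}

\section{Concluding Remarks}

It is essential for our argument that two dimensions are treated at once.  Sorting the $2$-subsets of $\{1,\ldots,n\}$ by
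their sums gives a connected layer family of length $2n-3$.  So $\lambda_2=2\lambda_1$, and a single step of Larman's
induction can be tight.  The third vertex in~(T2) enters at two places: in the inequality~(\ref{eq:antisym}), which makes
the exchanges free of charge, and at the end of the proof of Proposition~\ref{prp:saving}.

The constant~$\eps_0$ is effective, but it is extremely small, mainly due to the repeated use of the pigeonhole
principle.  Theorem~\ref{thm:polyhedra} therefore improves on Barnette's bound only in high dimensions.  We do not know
the true value of $\limsup\lambda_d^{1/d}$, nor whether the corresponding growth rate for polytopes is the same.

\section{Appendix}

Both of the following facts are standard.  The second one is a form of Vitali's covering argument.

\begin{lem}\label{lem:run}
  A sequence of at least $(J+1)^Q$ integers which takes at most $Q$~different values has a run of consecutive terms whose
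  minimum is attained at least $J$~times.
\end{lem}

\begin{proof}
  This is clear for $Q=1$.  If the overall minimum occurs fewer than $J$~times, then deleting its occurrences leaves at
  most $J$~runs.  One of them has at least $(J+1)^{Q-1}$ terms, and it takes at most $Q-1$ values.  Now use induction.
\end{proof}

\begin{lem}\label{lem:cover}
  Let $m$ be a function from $\{0,\ldots,2n\}$ to the non-negative integers with $m\ge t\ge1$ at $n$ or more points, and
  let $K\ge1$ be an integer.  Write $N_\theta=[\theta-Km(\theta),\theta+Km(\theta)]$.  Then there are points~$\theta_j$
  with $m(\theta_j)\ge t$ such that the intervals~$N_{\theta_j}$ are pairwise disjoint, $m\le2m(\theta_j)$
  on~$N_{\theta_j}$, and $\sum m(\theta_j)\ge n/(7K)$.
\end{lem}

\begin{proof}
  Call $\theta$ \emph{dominant} if $m(\theta)\ge t$ and $m\le2m(\theta)$ on~$N_\theta$.  From a point~$\theta$ with
  $m(\theta)\ge t$ which is not dominant we can move within~$N_\theta$ to a point where $m$ is more than twice as large.
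  Repeating this we arrive at a dominant point~$\theta^*$, and the total distance is at most $Km(\theta^*)$.  So the
  intervals of the dominant points cover at least $n$~points.  Go through the dominant points by decreasing value of~$m$,
  and select a point whenever its interval is disjoint from those selected before.  The selected intervals, enlarged by a
  factor of three, cover all the others.  Hence $n\le\sum(6Km(\theta_j)+1)\le7K\sum m(\theta_j)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} K.~Adiprasito and B.~Benedetti, \emph{The Hirsch conjecture holds for normal flag complexes}, Math. Oper.
  Res. \textbf{39} (2014), 1340--1348.

\bibitem{Barnette} D.~Barnette, \emph{An upper bound for the diameter of a polytope}, Discrete Math. \textbf{10} (1974),
  9--13.

\bibitem{BM} B.~Benedetti and G.~Menara, \emph{Diameter bounds for complexes that are close to flag or close to normal},
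  arXiv:2611.08071.

\bibitem{ChenWiebe} Y.~Chen and A.~Wiebe, \emph{Non-realizability of 4091 topological prismatoids}, arXiv:2611.38348.

\bibitem{EHRR} F.~Eisenbrand, N.~H\"ahnle, A.~Razborov, and T.~Rothvo\ss, \emph{Diameter of polyhedra: limits of
    abstraction}, Math. Oper. Res. \textbf{35} (2010), 786--794.

\bibitem{KK} G.~Kalai and D.~J. Kleitman, \emph{A quasi-polynomial bound for the diameter of graphs of polyhedra}, Bull.
  Amer. Math. Soc. \textbf{26} (1992), 315--316.

\bibitem{KW} V.~Klee and D.~W. Walkup, \emph{The $d$-step conjecture for polyhedra of dimension $d<6$}, Acta Math.
  \textbf{117} (1967), 53--78.

\bibitem{LMS} J.-P. Labb\'e, T.~Manneville, and F.~Santos, \emph{Hirsch polytopes with exponentially long combinatorial
    segments}, Math. Program. \textbf{165} (2017), 663--688.

\bibitem{Larman} D.~G. Larman, \emph{Paths on polytopes}, Proc. London Math. Soc. (3) \textbf{20} (1970), 161--178.

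\bibitem{LGY} T.~Liu, D.~Ge, and Y.~Ye, \emph{A curved-path refinement of the Kalai--Kleitman diameter bound},
  arXiv:2609.33434.

\bibitem{Santos} F.~Santos, \emph{A counterexample to the Hirsch conjecture}, Ann. of Math. (2) \textbf{176} (2012),
  383--412.

\bibitem{SantosSurvey} F.~Santos, \emph{Recent progress on the combinatorial diameter of polytopes and simplicial
    complexes}, TOP \textbf{21} (2013), 426--460.

\bibitem{Sukegawa} N.~Sukegawa, \emph{An asymptotically improved upper bound on the diameter of polyhedra}, Discrete
  Comput. Geom. \textbf{62} (2019), 690--699.

\bibitem{Todd} M.~J. Todd, \emph{An improved Kalai--Kleitman bound for the diameter of a polyhedron}, SIAM J. Discrete
  Math. \textbf{28} (2014), 1944--1947.

\end{thebibliography}

\end{document}
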